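# The stable homotopy groups of spheres in dimensions 84, 85 and 90

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove two Adams differentials left open by Isaksen, Wang and Xu, and we solve one extension problem. This determines the stable stems 84, 85 and 90. Consequently the order of the $k$-th stable stem is known for every $k\le 90$, and its isomorphism type is known for every $k\le 90$ except $k=86$.

## 1. Introduction

Write $\pi_k$ for the 2-primary part of the $k$-th stable stem. Isaksen, Wang and Xu [IWX] computed $\pi_k$ for $k\le 90$, up to an explicit list of uncertainties. Burklund, Isaksen and Xu [BIX] completed the cases $k=82,83$. They also recorded a correction for $k=70,71$, found through the machine computations of Lin, Wang and Xu [LWX].

To our knowledge, the best previous results for the remaining groups are those of [IWX, Chapter 1]. In the table, $2^a\cdot4^b\cdot 8^c$ means $(\mathbb Z/2)^a\oplus(\mathbb Z/4)^b\oplus(\mathbb Z/8)^c$, and the $v_1$-periodic summand is included.

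| $k$ | previously known | this paper |
|---|---|---|
| 84 | $2^6$ or $2^5$ | $2^5$ |
| 85 | $2^6\cdot4^2$, $2^4\cdot4^3$, $2^5\cdot4^2$ or $2^7\cdot4$ | $2^5\cdot 4^2$ |
| 86 | $2^4\cdot8^2$ or $2^2\cdot4\cdot8^2$ | not decided |
| 90 | $2^4\cdot8$ or $2^3\cdot8$ | $2^3\cdot 8$ |

The unknown orders come from three undecided differentials in the $\mathbb C$-motivic Adams spectral sequence [IWX, Theorem 5.68]:
$$d_{10}(h_1f_2)\overset?=M\Delta h_1d_0,\qquad d_9(\tau x_{85,6}+h_0^3c_3)\overset?=\tau M\Delta h_1d_0,\qquad d_9(h_4^2D_3)\overset?=\tau M\Delta h_1g.$$

**Theorem A.** We have $d_{10}(h_1f_2)=M\Delta h_1d_0$. Hence $\pi_{84}\cong(\mathbb Z/2)^5$.

**Theorem B.** We have $\pi_{85}\cong(\mathbb Z/2)^5\oplus(\mathbb Z/4)^2$.

**Theorem C.** We have $d_9(h_4^2D_3)=\tau M\Delta h_1g$. Hence $\pi_{90}\cong(\mathbb Z/2)^3\oplus\mathbb Z/8$.

Combine these with the odd torsion listed in [IWX] and the Kervaire–Milnor sequences [KM], using $bP_{86}\cong\mathbb Z/2$. The groups of homotopy spheres then have orders
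$$|\Theta_{84}|=288,\qquad |\Theta_{85}|=9216,\qquad |\Theta_{90}|=192.$$

We do not decide the second of the three differentials. By Theorem A its target vanishes in $E_\infty$ in either case, and Theorem B covers both cases.

The proofs are Toda bracket arguments. Their inputs are the established parts of [IWX] and its charts, as corrected in [BIX], and we state each input where it is used. We have not repeated the machine computations behind those inputs, and we have not compared our results with the data set of [LWX].

## 2. Conventions and tools

We use the notation of [IWX]. Table numbers refer to its Chapter 8, and "Figure 1" is the picture of $\pi_*$ in its introduction. Everything is 2-complete, and signs play no role.

The motivic stable stems are $\pi_{s,w}$. Betti realization $\mathrm{Re}:\pi_{s,w}\to\pi_s$ inverts $\tau$. Adams degrees are (stem, filtration, weight), and $F^k$ denotes Adams filtration at least $k$. A permanent cycle $a$ of filtration $k$ *represents* $\alpha\in F^k$ if $a$ and $\alpha$ have the same image in $E_\infty$. It *detects* $\alpha$ if this image is nonzero.

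By definition, the source of a hidden extension has maximal filtration among all sources with that target. So if $b$ supports a hidden $\alpha$ extension, then $\alpha\beta\ne0$ for every $\beta$ detected by $b$.

The motivic $E_2$-page vanishes when $s+f-2w<0$. Its part with $s+f-2w=0$ is isomorphic as a ring to the classical $E_2$-page, by a *doubling* map $(s,f)\mapsto(2s+f,f,s+f)$ [IWX, Theorem 2.13]. Doubling followed by realization is $\mathrm{Sq}^0$.

There is an exact sequence
$$\pi_{s,w+1}\xrightarrow{\tau}\pi_{s,w}\xrightarrow{i}\pi_{s,w}C\tau\xrightarrow{p}\pi_{s-1,w+1}\xrightarrow{\tau}\pi_{s-1,w}.$$
Here $\pi_{s,w}C\tau=\mathrm{Ext}_{BP}^{2w-s,2w}$ is the Adams–Novikov $E_2$-page. The Adams spectral sequence of $C\tau$ is the algebraic Novikov spectral sequence [GWX]. A class on the $n$-line of $I$-adic filtration $k$, where $I=(2,v_1,\dots)$, has Adams filtration $n+k$.

The next two lemmas are standard.

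**Lemma 2.1.** Let $s>0$. Then $\mathrm{Re}$ is injective on $\pi_{s,w}$ if $2w-s\le3$, or if $2w-s=4$ and $s\not\equiv2\pmod 8$. If $2w-s=5$, its kernel is $p(\mathrm{Ext}_{BP}^{2,s+3})$.

*Proof.* The kernel of $\tau$ on $\pi_{s,w}$ is $p(\mathrm{Ext}_{BP}^{2w-s-3,2w-2})$. The 0-line vanishes in positive degrees. Outside stems congruent to 3 mod 8, the 1-line consists of permanent cycles, which lie in the image of $i$. ∎

**Lemma 2.2** (the idea behind Moss's theorem [M]). Let $S=S_0\leftarrow S_1\leftarrow\cdots$ be the classical Adams tower. Suppose that $x\in\pi_n(S_{k+1})$ maps to zero in $\pi_n$. Suppose also that all $E_2$-classes in stem $n+1$ and filtration less than $k$ are permanent cycles. Then $x$ maps to zero in $\pi_n(S_k)$.

*Proof.* Otherwise let $j<k$ be maximal such that $x$ vanishes in $\pi_n(S_j)$. The image of $x$ in $\pi_n(S_{j+1})$ is the boundary of some $y\in\pi_{n+1}(S_j/S_{j+1})$. Since $x$ lifts to $S_{j+2}$, the class $y$ is a $d_1$-cycle, hence a permanent cycle. Its boundary is therefore zero, a contradiction. ∎

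## 3. The 84-stem

We use the following facts from [IWX].

**(A1)** The class $l_1$ in degree $(71,7,39)$ is a permanent cycle (Theorem 1.1; compare the proof of Lemma 7.68 and Table 12). Moreover $h_3l_1=h_1m_1$. This is the double of the classical relation $h_2l=h_0m$.

**(A2)** There is a hidden $\tau$ extension from $h_1m_1$ to $M\Delta h_1^2h_3$, and no other $\tau$ extension crosses it. In stem 78 and weight 42, the only other $E_\infty$-class of filtration at least 13 is the class $P^9h_1^6$ in the $v_1$-periodic $h_1$-tower. (See Theorem 7.4 and the proof of Lemma 6.25, where the tower is left implicit.)

**(A3)** The class $M\Delta h_1h_3$ detects $\mu_0=\theta_{4.5}\{\Delta h_1h_3\}\in\pi_{77,41}$. We have $\sigma\mu_0=0$. The product $\epsilon\mu_0$ is represented by $M\Delta h_1^2d_0$, in degree $(85,16,46)$. (See Lemma 7.143 and the proofs of Lemmas 6.29 and 7.150.)

**(A4)** We have $2\pi_{82,44}=0$ (Theorems 1.1, 7.7 and 7.14). The cases that need an argument are Lemmas 7.42 and 7.43. The first of these uses the main result of [BIX].

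**(A5)** If $h_1f_2$ is a permanent cycle, then $M\Delta h_1^2d_0$ is nonzero in $E_\infty$ (Theorems 5.68 and 7.1(2)(e)).

**Lemma 3.1.** The bracket $\langle2\nu,\nu,\sigma\rangle\subset\pi_{14,8}$ contains $0$.

*Proof.* The group $\pi_{14,8}$ has basis $\sigma^2,\kappa$. In $\mathit{tmf}$ we have $\sigma=0$ and $\kappa\neq0$, and the bracket maps into $2\nu\cdot\pi_{11}\mathit{tmf}=0$. So the bracket lies in $\{0,\sigma^2\}$. Its indeterminacy contains $\sigma^2$. ∎

**Proof of Theorem A.** Choose $\lambda\in\pi_{71,39}$ detected by $l_1$. By (A1), $\sigma\lambda$ is detected by $h_1m_1$. By (A2), $\tau\sigma\lambda$ is detected by $M\Delta h_1^2h_3$, as is $\eta\mu_0$. Their difference is $0$ or $\eta^5\{P^9h_1\}$. Hence
$$\tau\sigma\lambda=\eta\mu,\qquad\text{where }\mu=\mu_0\text{ or }\mu=\mu_0+\eta^4\{P^9h_1\}.$$
The possible correction term has filtration 41. So by (A3), $\epsilon\mu$ is represented by $M\Delta h_1^2d_0$, and $\sigma\eta\mu\in F^{17}$.

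Consider the bracket
$$B=\langle2\nu,\nu,\eta\mu\rangle=\langle2\nu,\nu,\tau\sigma\lambda\rangle\subset\pi_{85,46}.$$
Since $\epsilon\in\langle2\nu,\nu,\eta\rangle$ [IWX, Table 10], the first description gives $\epsilon\mu\in B$. By Lemma 3.1, the second gives $0\in B$. Therefore $\epsilon\mu$ lies in the indeterminacy
$$2\nu\cdot\pi_{82,44}+\pi_{7,4}\cdot\eta\mu .$$
The first summand is zero by (A4). The second is generated by $\sigma\eta\mu\in F^{17}$. Thus $\epsilon\mu\in F^{17}$, so $M\Delta h_1^2d_0$ is zero in $E_\infty$.

By (A5), $h_1f_2$ is not a permanent cycle. By [IWX, Theorem 5.68], the only differential it can support is $d_{10}(h_1f_2)=M\Delta h_1d_0$. So $M\Delta h_1d_0$ vanishes in the classical $E_\infty$-page, and $\pi_{84}$ is the smaller of its two candidates. ∎

The motivic weight is essential here. The class $\tau M\Delta h_1^2d_0$ is already hit by a $d_5$ [IWX, Lemma 5.64], so the same bracket computation in classical homotopy gives no information.

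## 4. The 85-stem

By Theorem A, the two undecided classes in the classical 85-stem contribute exactly one class to $E_\infty$. So $\pi_{85}$ has order $2^9$, and it is $2^5\cdot4^2$ or $2^7\cdot4$. It suffices to show that $2\pi_{85}$ has more than two elements. We use the following facts.

**(B1)** There is $\Xi\in\pi_{85,44}$ such that $i(\Xi)$ is detected by $h_0^3c_3$, in filtration 6. The element $\Xi$ is detected by $\tau x_{85,6}+h_0^3c_3$ or by $\tau h_1f_2$. (See the proof of [IWX, Lemma 5.26]. Remark 5.27 there covers the value of $d_5$ corrected in [BIX].)

**(B2)** The class $f_2$ in degree $(84,4,44)$ is a $d_2$-cycle [IWX, Lemma 5.25].

**(B3)** The group $E_2^{85,6,44}$ has basis $\tau x_{85,6}$, $h_0^3c_3$. Classically, $h_0(x_{85,6}+h_0^3c_3)=h_2h_4Q_3$, and this class is nonzero in $E_\infty$. The class $\Delta^2h_0x$, of filtration 14, detects an element of $2\pi_{85}$. (See [BR2] and [IWX, charts and Figure 1].)

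**Lemma 4.1.** Classically, $h_0^4c_3=h_2h_4Q_3$.

*Proof.* Apply the algebraic Steenrod operation $\mathrm{Sq}^2$ to the relation $h_0^2c_2=h_2e_1=\mathrm{Sq}^0(h_1e_0)$. We use the standard values $\mathrm{Sq}^2c_0=h_0e_0$, $\mathrm{Sq}^1e_0=x$ and $\mathrm{Sq}^2e_0=t$ [BR1, Chapter 1].

The left side gives $h_0^4c_3+h_1^2h_2e_2=h_0^4c_3$. The right side gives $\mathrm{Sq}^0(h_2t+h_1^2x)=\mathrm{Sq}^0(c_1g)$. The motivic class $h_2h_4Q_3$ has degree $(85,7,46)$, so it is the double of the unique nonzero class $c_1g$ in degree $(39,7)$. ∎

**Proof of Theorem B.** By (B3), it suffices to show that $2\,\mathrm{Re}\,\Xi$ is detected by $h_2h_4Q_3$. This is immediate if $\Xi$ is detected by $\tau x_{85,6}+h_0^3c_3$. Assume therefore that $\Xi$ is detected by $\tau h_1f_2$.

Let $S_k=S_1^{\wedge k}$ be the canonical motivic Adams tower. The map $\pi_{1,1}S_1\to\pi_{1,1}$ is injective, so $\eta$ lifts to an element of order 2 in $\pi_{1,1}S_1$. Smashing this lift with $S/S_7$ gives a map
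$$\hat\eta:\Sigma^{1,1}S/S_7\to S_1/S_8\to S/S_8,\qquad 2\hat\eta=0 .$$
By (B2), $f_2$ detects an element of $\pi_{84,44}(S/S_7)$. Its image $\phi\in\pi_{85,45}(S/S_8)$ under $\hat\eta$ is detected by $h_1f_2$ and satisfies $2\phi=0$.

In $\pi_{85,44}(S/S_8)$, the element $\Xi-\tau\phi$ has filtration at least 6. Let $e\in E_2^{85,6,44}$ represent it. Its image in $C\tau\wedge S/S_8$ equals that of $\Xi$, which has filtration exactly 6 by (B1). So $e$ is not a multiple of $\tau$.

By (B3), $e$ is $h_0^3c_3$ or $h_0^3c_3+\tau x_{85,6}$. In both cases $h_0e$ realizes to $h_2h_4Q_3$, by Lemma 4.1 and (B3). Finally $2\Xi=2(\Xi-\tau\phi)$ in $\pi_{85,44}(S/S_8)$, and this element is represented by $h_0e$ in filtration 7. ∎

## 5. The 90-stem

Let $u\in\pi_{39,21}$ and $w\in\pi_{45,24}$ be the elements detected by $\Delta h_1d_0$ and $\tau\Delta h_1g$. We use the same letters for their realizations.

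We first show that $M\Delta h_1g$ represents $\theta w$ for a suitable choice $\theta$ of $\theta_{4.5}$. We then use Theorem A to place $\theta w$ in a bracket $\langle V,\eta,\nu\rangle$. Finally we show that this bracket lies in $F^{16}$, whereas $M\Delta h_1g$ has filtration 15.

We need the following low-dimensional facts; see [I1], [IWX, Figure 1] and [BR1].

**(L1)** We have $2u=0$ and $\pi_{41,22}=\eta\pi_{40,21}$. Also $u\in\langle\tau\kappa\bar\kappa,\nu,\eta\rangle$ [I1, Table 23].

**(L2)** Realization gives $\pi_{45,24}\cong\pi_{45}\cong\mathbb Z/16\oplus(\mathbb Z/2)^3$, and $\eta:\pi_{45}/2\to\pi_{46}$ is bijective. An element whose $\eta$-multiple is detected by $Mh_1$ has order 16. We have $F^9\pi_{45}=\{0,w\}$ and $F^{10}\pi_{46}=\{0,\eta w\}$.

**(L3)** In stems $40,44,45,46$, all classical $E_2$-classes of filtration less than $9,8,6,9$, respectively, are permanent cycles.

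**(L4)** In $\pi_*\mathit{tmf}$ there is an element $\eta_1\in\langle\bar\kappa,\nu,\eta\rangle$ with $u\mapsto\eta_1\kappa$ and $w\mapsto\eta_1\bar\kappa$. We have $\eta\eta_1\bar\kappa\ne0$ and $\pi_{85}\mathit{tmf}=\mathbb Z/2\{\eta_1\bar\kappa^3\}$. The groups $\pi_n\mathit{tmf}$ vanish for $n=5,7,43,67$, and $\eta\pi_{44}\mathit{tmf}=\nu\pi_{82}\mathit{tmf}=0$.

### 5.1. The class $M\Delta h_1g$ represents a product

Let $\mathit{mmf}$ be the motivic modular forms spectrum, which realizes to $\mathit{tmf}$.

**Lemma 5.1.** There is $\theta\in\pi_{45,24}$ such that $\eta\theta$ is detected by $Mh_1$, $\theta$ maps to zero in $\mathit{mmf}$, and $\mathrm{Re}(\theta w)$ is represented by $M\Delta h_1g$.

*Proof.* **Step 1: $w\in\langle\tau\bar\kappa^2,\nu,\eta\rangle$.** Classically $\nu\bar\kappa^2=0$. By Lemma 2.2 and (L3), the classical bracket contains an element of $F^9$. In $\mathit{tmf}$ the bracket equals $\{\eta_1\bar\kappa\}$, so this element is $w$. The motivic statement follows from Lemma 2.1 and the surjectivity of $\pi_{44,23}\to\pi_{44}$.

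**Step 2: $\mathrm{Re}(\bar\kappa^2\pi_{50,27})\subset F^{16}$.** Any $y\in\pi_{50,27}$ has filtration at least 4, so $\tau\bar\kappa y\in F^8\pi_{70,37}$. By the proof of [IWX, Lemma 7.152], the only classes there of filtration 8 to 11 are $\tau h_1D_3'$ and $\tau h_1h_3(\Delta e_1+C_0)$. The first detects no multiple of $\tau$ [IWX, Table 12]. The second is classically zero [BIX, §1.2]. Hence $\mathrm{Re}(\bar\kappa y)\in F^{12}$, and the claim follows.

**Step 3.** The bracket $\langle\eta,2,4\bar\kappa_2\rangle$ contains zero [IWX, Lemma 6.12]. So there are an extension $\tilde\eta:\Sigma^{1,1}S/2\to S$ of $\eta$ and a lift $Z_0\in\pi_{45,24}(S/2)$ of $4\bar\kappa_2$ with $\tilde\eta Z_0=0$.

We have $\nu\tilde\eta=0$, because $\pi_{4,3}=\pi_{5,3}=0$. By Step 1, $w$ has an extension $\tilde w\in\langle\tau\bar\kappa^2,\nu,\tilde\eta\rangle$ over the Moore spectrum. Then
$$\tilde wZ_0\in\tau\bar\kappa^2\langle\nu,\tilde\eta,Z_0\rangle\subset\tau\bar\kappa^2\pi_{50,27},$$
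so $\mathrm{Re}(\tilde wZ_0)\in F^{16}$ by Step 2.

**Step 4.** Now work classically. By Lemma 2.2 and (L3), $4\bar\kappa_2$ has a lift $Z\in\pi_{45}(S/2)$ of filtration 6, and $w$ has an extension of filtration 9. The composite $\tilde wZ$ does not depend on the choice of extension, since $2\pi_{46}=0$.

Hence $\tilde\eta Z$ and $\tilde wZ$ are represented by the Massey products
$$\langle h_1,h_0,h_0^2g_2\rangle=Mh_1,\qquad\langle\Delta h_1g,h_0,h_0^2g_2\rangle=M\Delta h_1g .$$
These equalities are instances of the definition of the Mahowald operator $M$ [I2].

The difference $Z-\mathrm{Re}\,Z_0$ comes from an element $\theta\in\pi_{45}\cong\pi_{45,24}$ on the bottom cell. Then $\eta\theta=\tilde\eta Z$, and $\theta w\equiv\tilde wZ \pmod{F^{16}}$ by Step 3.

The image of $\pi_{45,24}$ in $\mathit{mmf}$ is generated by the image of $w$ [IWX, Theorem 2.11]. Replacing $\theta$ by $\theta+w$ if necessary, we may assume that $\theta$ maps to zero. This changes $\eta\theta$ by $\eta w\in F^{10}$ and $\theta w$ by $w^2\in F^{18}$, so the other two properties persist. ∎

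Fix this $\theta$. It is one of the allowed choices of $\theta_{4.5}$ in [IWX].

### 5.2. A bracket containing $\theta w$

Let $Y=S^{0,0}\cup_2e^{1,0}\cup_\eta e^{3,1}$. Since $\pi_{5,3}(S/2)=0$, there is $f\in\pi_{6,3}Y$ whose projection to the top cell is $\nu$.

**Lemma 5.2.** The element $u$ extends to a map $\tilde u:\Sigma^{39,21}Y\to S$, and $\mathrm{Re}(\theta\tilde uf)=\mathrm{Re}(\theta w)$.

*Proof.* Since $2u=0$, the element $u$ extends over $S/2$. The obstruction to extending over $Y$ lies in $\pi_{41,22}/\eta\pi_{40,21}$, which is zero by (L1).

The composite $f\eta$ lifts to $S/2$, and the lift projects to $\langle\eta,\nu,\eta\rangle=\nu^2$ on the 1-cell. So $\eta\cdot\tilde uf\in\langle u,2,\nu^2\rangle$.

Classically this bracket contains an element of $F^{11}$, by Lemma 2.2 and (L3). Its indeterminacy lies in $u\pi_7+\nu\pi_{43}\subset F^{10}$. So the bracket lies in $\{0,\eta w\}$.

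We have $\langle\kappa,2,\nu^2\rangle\subset\langle\kappa,2\nu,\nu\rangle=\{\eta\bar\kappa,\eta\bar\kappa+\sigma^3\}$ [IWX, proof of Lemma 7.145]. By (L4), the bracket $\langle u,2,\nu^2\rangle$ therefore maps to $\eta\eta_1\bar\kappa\neq0$ in $\mathit{tmf}$, where it has no indeterminacy. Thus $\eta\cdot\mathrm{Re}(\tilde uf)=\eta w$.

By (L2), $\mathrm{Re}(\tilde uf)-w$ lies in $2\pi_{45}$, which is generated by $2\theta$. Finally $2\theta^2=0$ by graded commutativity. ∎

For the next lemma we use two more facts from [IWX].

**(C1)** Some element detected by $e_0A'$ has $\eta$-multiple detected by $\tau Me_0^2$ (Lemma 7.83). Some element detected by $e_0A'$ is killed by $\nu$ (Lemma 7.122). The group $F^{10}\pi_{78}$ is cyclic of order 4 (Lemma 7.37 and the charts). A nonzero multiple of $\tau$ in $F^{15}\pi_{79,42}$ has nonzero image in $\mathit{mmf}$ (proof of Lemma 6.25).

**(C2)** Modulo $\tau$-torsion, $\pi_{83,44}$ is generated by elements detected by
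$$h_0h_6g,\qquad h_0^2h_6g,\qquad \tau h_2c_1A',\qquad \tau\Delta j_1+\tau^2gC',\qquad \Delta^2h_2d_1 .$$
The last four, together with the image of $J$, generate $F^7\pi_{83}$. The second and fifth classes detect multiples of $\nu$ (Lemmas 7.44 and 5.17). The third detects a multiple $\gamma$ of $\tau\bar\sigma$ with $\nu\gamma=0$ (proof of Lemma 7.128).

**Lemma 5.3.** We have $\theta u=\eta T$ for some $T\in\pi_{83,44}$ with $\tau T=0$.

*Proof.* By Lemma 2.1 and (C1), the $\tau$-multiples of the two elements in (C1) agree up to sign. This gives a multiple of $\tau$, say $E\in\pi_{78,41}$, such that $\nu E=0$ and $\eta E$ is detected by $\tau^2Me_0^2$.

The product $\theta\kappa$ is detected by $Md_0$ [IWX, Lemma 7.140]. So $\tau\theta\kappa\bar\kappa$ is also detected by $\tau^2Me_0^2$. Both $\theta$ and $E$ map to zero in $\mathit{mmf}$, the latter by [IWX, Theorem 2.11]. By (C1), it follows that $\tau\theta\kappa\bar\kappa=\eta E$.

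Now (L1) gives
$$\theta u\in\langle\eta E,\nu,\eta\rangle\supset E\langle\eta,\nu,\eta\rangle=\{\nu^2E\}=\{0\}.$$
Since $\pi_{5,3}=0$, the indeterminacy is $\eta\pi_{83,44}$. Thus $\theta u\in\eta\pi_{83,44}$.

It remains to see that each class in (C2) detects an element killed by $\eta$.

- For the first class this is [IWX, Lemma 7.89].
- For the second, third and fifth it follows from $\eta\nu=0$ and $\tau\eta\bar\sigma=0$.
- For the fourth, the only $\eta$ extension allowed by [IWX, Remark 7.54 and Theorem 7.56] has target $M\Delta h_1d_0$. This target is zero by Theorem A.

So $\theta u$ is $\eta$ times an element of $\ker\mathrm{Re}$. By Lemma 2.1, such an element is killed by $\tau$. ∎

We also need Shimomura's computation of the Adams–Novikov 2-line [S] in two degrees:
$$\mathrm{Ext}_{BP}^{2,86}=\mathbb Z/2\{\alpha_1\bar\alpha_{42}\}\oplus\mathbb Z/2\{\beta_{16/5}\},$$
$$\mathrm{Ext}_{BP}^{2,88}=\mathbb Z/2\{\alpha_1\alpha_{43}\}\oplus\mathbb Z/2\{\beta_{15}\}\oplus\mathbb Z/8\{\beta_{16/4,3}\}.$$

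**Proposition 5.4.** There is $V\in\pi_{85,45}$ such that $\eta V=0$, $\mathrm{Re}\,V$ maps to zero in $\mathit{tmf}$, and $\mathrm{Re}(\theta w)\in\mathrm{Re}\langle V,\eta,\nu\rangle$.

*Proof.* Write the element $T$ of Lemma 5.3 as $p(T')$, with $T'\in\mathrm{Ext}_{BP}^{2,86}$. Then $2T'=0$.

The map $T'\tilde\eta$ extends $\eta T'$ over $S/2$. The obstruction to extending it over $Y$ lies in $T'\langle\eta,2,\eta\rangle=\{\pm2\nu T'\}=\{0\}$. Composing an extension with $p$ gives a map $\Phi_0:\Sigma^{84,45}Y\to S$. It restricts to $\theta u$ on the bottom cell, and $\tau\Phi_0=0$.

The map $\Phi=\theta\tilde u-\Phi_0$ is null on the bottom cell. So it factors through the quotient $\Sigma^{85,45}C\eta$. Let $V$ be the restriction of such a factorization to the bottom cell of this quotient. Then $\eta V=0$ and $\Phi f\in\langle V,\eta,\nu\rangle$. By Lemma 5.2, $\mathrm{Re}(\Phi f)=\mathrm{Re}(\theta w)$.

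Finally, $\mathrm{Re}\,\Phi=\mathrm{Re}(\theta\tilde u)$ maps to zero in $\mathit{tmf}$. Restricting to $S/2$ shows that the image of $\mathrm{Re}\,V$ lies in $2\pi_{85}\mathit{tmf}=0$. ∎

### 5.3. Evaluating the bracket

We use three further facts from [IWX].

**(C3)** In stem 87 and weight 45, the $E_\infty$-classes of filtration at most 7 are spanned by $\tau h_1^2c_3$, $\tau h_1h_4h_6c_0$ and $x_{87,7}$. The last has nonzero image in $E_\infty(C\tau)$ (proof of Lemma 5.52, and Table 12). Moreover $\nu F^8\pi_{87}\subset F^{16}\pi_{90}$. Indeed, Figure 1 shows no $\nu$-multiplication out of stem 87, and the undecided ones in Table 23 have sources $h_1^2c_3$ and $x_{87,7}$.

**(C4)** The classical $E_\infty$-page in stem 85 has nine basis elements. Three of them are $Ph_6d_0$, $\Delta^2x$, and the class detecting $\mathrm{Re}\,\Xi$. These support independent $\eta$-multiplications (Figure 1). A fourth is $\Delta^2h_0x$, which is nonzero in $E_\infty(C\tau)$ in weight 44. The remaining five detect the realizations of the following elements of $\pi_{85,45}$.

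| class | element |
|---|---|
| $h_2h_6c_1$ | $V_1=\nu y$, with $y\in\langle\bar\sigma,2,\theta_5\rangle$ |
| $h_2h_4Q_3$ | $V_2=\nu_4\chi$, with $\chi\in\{\tau Q_3+\tau n_1\}$ |
| $Ph_1x_{76,6}$ | $V_3=\tau\nu^2\{h_2x_{76,6}\}$ |
| $Mg^2$ | $V_4=\tau\theta\bar\kappa^2$ |
| $\Delta h_1g^3$ | $V_5=\tau w\bar\kappa^2$ |

The motivic class $\tau^3Mg^2$, of filtration 14, detects $V_4$ and supports a hidden $\eta$ extension. (See Lemmas 7.45, 7.88, 7.90 and 7.142 and their proofs.)

**(C5)** The class $h_0^3h_6i$ detects an element of $\pi_{86,44}$ whose image in $\pi_{86,44}C\tau$ has order 8 (see the charts).

**Lemma 5.5.** Let $r\in\pi_{87,45}$, and suppose that $i(r)$ is zero or has filtration greater than 7. Then $\mathrm{Re}(\nu r)\in F^{16}$. In particular, $\mathrm{Re}(\nu\pi_{87,46})\subset F^{16}$.

*Proof.* We first show that $h_1^2c_3$ detects an element killed by $\nu$. By [IWX, Lemmas 5.51 and 7.45], $d_4(h_1c_3)=h_0\cdot\tau h_2h_4Q_3$, and $\tau h_2h_4Q_3$ detects an element $c$ with $2c=0$.

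There are no crossing differentials, since $E_2^{86,f,45}=0$ for $f<4$. So Moss's theorem [IWX, Theorem 2.16] shows that $h_1^2c_3$ detects an element of $\langle\eta,2,c\rangle$. We have
$$\nu\langle\eta,2,c\rangle=\langle\nu,\eta,2\rangle c=0 .$$

The class $h_1h_4h_6c_0$ detects a multiple of $\eta$, which is also killed by $\nu$. Subtracting $\tau$-multiples of these two elements from $r$ changes neither $\nu r$ nor $i(r)$. So we may assume $r\in F^7$. The hypothesis on $i(r)$ then forces $r\in F^8$, and (C3) applies. ∎

**Lemma 5.6.** We have $\sigma F^7\pi_{83}\subset F^{16}\pi_{90}$.

*Proof.* We check the generators in (C2). The image of $J$ has filtration greater than 16. The element $\sigma$ kills $\nu$. It also kills $\bar\sigma$ and $\bar\kappa$ classically. So only the class $\tau\Delta j_1+\tau^2gC'$ remains.

By [IWX, Lemma 7.129 and Remark 7.130], there is $\alpha\in\pi_{63,33}$ such that $\bar\kappa\alpha$ is detected by $\tau h_2c_1A'$ and $\nu\bar\kappa\alpha$ is detected by $M\Delta h_0^2e_0$. Then $\bar\kappa\alpha-\gamma$ has filtration at least 11 and has the same $\nu$-multiple.

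The only possible source of this $\nu$ extension is the remaining class, in filtration 11. (It is written $\tau^2gC'$ in that lemma.) So this class detects $\bar\kappa\alpha-\gamma$, whose realization is killed by $\sigma$. ∎

**Proposition 5.7.** Let $V\in\pi_{85,45}$. Suppose that $\eta V=0$ and that $\mathrm{Re}\,V$ maps to zero in $\mathit{tmf}$. Then $\mathrm{Re}\langle V,\eta,\nu\rangle\subset F^{16}$.

*Proof.* **Decomposing $V$.** By (C4), the kernel of $\eta$ on $\pi_{85}$ has order at most $2^6$. It therefore consists of the sums of distinct elements among $\mathrm{Re}\,V_1,\dots,\mathrm{Re}\,V_5$ and $2\{\Delta^2x\}$. The last summand cannot occur in $\mathrm{Re}\,V$, because its unique lift to weight 44 is not divisible by $\tau$. By Lemma 2.1,
$$V=\sum_{j=1}^5a_jV_j+p(U),\qquad a_j\in\{0,1\},\quad U\in\mathrm{Ext}_{BP}^{2,88}.$$

By (C5) and Shimomura's formula, we may take $U$ in the span of $\beta_{15}$ and $\alpha_1\alpha_{43}$. The class $\beta_{15}$ is obtained from $v_2^{15}$ by two connecting homomorphisms, and each lowers the $I$-adic filtration by at most one. So $\beta_{15}$ has Adams filtration at least 15. The same reasoning gives filtration at least 44 for $\alpha_1\alpha_{43}$. Hence $U$ and $p(U)$ lie in $F^{15}$.

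The elements $V_1,V_2,V_3$ are killed by $\eta$ motivically. If $a_4=1$, then $V_4+a_5V_5+p(U)$ is killed by $\eta$ and detected by $\tau^3Mg^2$. This contradicts (C4), so $a_4=0$.

By (L4), the realizations of $V_1,V_2,V_3$ map to zero in $\mathit{tmf}$, while that of $V_5$ does not. So $a_5=0$. It follows that $\eta\,p(U)=0$.

**The four remaining brackets.** The bracket $\langle-,\eta,\nu\rangle$ is additive, with indeterminacy $\nu\pi_{87,46}$. By Lemma 5.5 this indeterminacy realizes into $F^{16}$. So for each of $V_1,V_2,V_3,p(U)$, it suffices to find one element of the bracket that realizes into $F^{16}$. Recall that $\langle\nu,\eta,\nu\rangle=\bar\nu=\epsilon+\eta\sigma$ [T].

*The element $V_1$.* The bracket contains $\bar\nu y$. Classically $\bar\nu\bar\sigma=0$, so
$$\bar\nu y\in\langle\bar\nu,\bar\sigma,2\rangle\theta_5\subset\pi_{28}\cdot\theta_5=\{0,\bar\nu\bar\kappa\theta_5\}.$$
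We are free to replace $y$ by $y+\bar\kappa\theta_5$ when choosing $V_1$. So we may assume that $\mathrm{Re}(\bar\nu y)=0$.

*The element $V_2$.* The bracket contains $\chi\langle\nu_4,\eta,\nu\rangle\subset\chi\pi_{23,13}$. The group $\mathrm{Re}\,\pi_{23,13}$ is generated by $\nu\bar\kappa$ and $\sigma\eta_4$. The product $\nu\bar\kappa\chi$ realizes into $F^{16}$ by Lemma 5.5. So does $\sigma\eta_4\chi$ by Lemma 5.6, since $\eta_4\chi\in F^7$.

*The element $V_3$.* The bracket contains a multiple of $\nu\bar\nu$, which is classically zero.

*The element $p(U)$.* Since $p(\eta U)=0$, there is $r\in\pi_{87,45}$ with $i(r)=\eta U$. By the definition of Toda brackets in terms of the cofiber of $\tau$, we have $r\in\langle\tau,p(U),\eta\rangle$. Hence
$$\nu r\in\langle\tau,p(U),\eta\rangle\nu=\tau\langle p(U),\eta,\nu\rangle .$$
Since $i(r)\in F^{16}$, Lemma 5.5 gives $\mathrm{Re}(\nu r)\in F^{16}$. ∎

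**Proof of Theorem C.** By Propositions 5.4 and 5.7, $\mathrm{Re}(\theta w)\in F^{16}$. By Lemma 5.1, this element is represented by $M\Delta h_1g$, which has filtration 15. So $M\Delta h_1g$ is zero in the classical $E_\infty$-page.

By [IWX, Theorem 5.68], this can happen only if $d_9(h_4^2D_3)=\tau M\Delta h_1g$. Hence $\pi_{90}$ is the smaller of its two candidates. ∎
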